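# Minimum-error triangulation: the complexity at every Delaunay order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arutyunova et al. proved that the minimum-error triangulation problem is NP-hard to approximate within any factor. In applications the problem is restricted to order-$k$ Delaunay triangulations for small $k$, and it is polynomial for $k\le1$. We determine where hardness begins. The problem is NP-hard for every $k\ge2$, and NP-hard to approximate within any factor for every $k\ge3$. The second threshold is sharp as well: for $k=2$, zero error is decidable in polynomial time and there is an $O(\sqrt{\log n})$-approximation. We also answer their question on the order-2 fixed-edge graph in the negative.

## 1. Introduction

The input is a set $S$ of $n$ points in the plane with heights $f$, and a finite set $R\subset\operatorname{conv}S$ of reference points with values $h$. All data are rational. We assume that $S$ is in general position: no three points are collinear and no four are cocircular. For a triangulation $T$ of $S$, let $f_T$ be the piecewise linear interpolant of $f$, and put
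$$\operatorname{Err}(T)=\sum_{r\in R}(f_T(r)-h(r))^2 .$$
A triangulation has *order $k$* if the open circumdisk of each triangle contains at most $k$ points of $S$ [6]. Let $\mathrm{OPT}_k$ be the minimum error at order $k$, and $\mathrm{OPT}_\infty$ the minimum over all triangulations. The *fixed-edge graph* $F_k$ consists of the edges common to all order-$k$ triangulations. Let $c_{\max}$ be the largest number of components of $F_k$ that are holes of one bounded face.

**Previous results.**

- Arutyunova et al. [3] proved that deciding $\mathrm{OPT}_\infty=0$ is NP-hard. Their instances are not in general position, and their theorem gives no bound on the order.
- For $k\le1$ the problem is polynomial, because the bounded faces of $F_1$ are triangles and quadrilaterals (Gudmundsson, Hammar and van Kreveld [6]). The hardness results at order 1 in [8] concern objectives that couple adjacent triangles.
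- Silveira and van Kreveld [10] optimize sums of triangle weights in expected time $O(kn\log n)+O(k)^{c_{\max}+2}n$.
- In [3] it is shown that $c_{\max}$ can be linear for $k\ge3$, and it is asked whether $c_{\max}$ is bounded for $k=2$.

To my knowledge, the complexity was open for every fixed $k\ge2$.

**Theorem 1.** For point sets in general position:

**(a)** It is NP-hard to distinguish $\mathrm{OPT}_3=0$ from $\mathrm{OPT}_\infty>0$.

**(b)** It is NP-hard to compute $\mathrm{OPT}_2$, even when $\mathrm{OPT}_2=\mathrm{OPT}_\infty$.

**(c)** One can decide $\mathrm{OPT}_2=0$ in polynomial time. An order-2 triangulation of error $O(\sqrt{\log n})\cdot\mathrm{OPT}_2$ can be found in randomized polynomial time.

Part (a) contains the main theorem of [3]. Altogether we obtain the following classification.

| order | zero error | minimum error | approximation |
|---|---|---|---|
| $k\le1$ (known) | P | P | exact |
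| $k=2$ | P | NP-hard | $O(\sqrt{\log n})$ |
| each $k\ge3$ | NP-complete | NP-hard | NP-hard within any factor |

**Theorem 2.** There are arbitrarily large point sets in general position for which $F_2$ has $c_{\max}=\Omega(n)$.

From [3] we take the ideas of using paraboloid heights and of letting a reference point choose between crossing edges. The main new ingredients are a ten-point gadget that splits a signal at order 2 (Section 3), and a proof that every branching at order 2 can be described by 2-clauses (Sections 5 and 6).

## 2. Circles

Write $D(uvw)$ for the open circumdisk of $uvw$. Its *cap over $uv$* is the part separated from $w$ by the line $uv$.

On each side of a line $uv$, the disks whose boundaries pass through $u$ and $v$ are nested. This gives the points of $S$ on that side *ranks* $1,2,\dots$, such that on that side $D(uvz)$ contains exactly the points of smaller rank than $z$.

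For crossing segments, write $pq\succ uv$ if $pq$ passes above $uv$ when the endpoints are lifted to the paraboloid. For such segments, this is equivalent to each of
$$v\in D(pqu),\qquad u\in D(pqv),\qquad p\notin D(uvq).$$
The first two conditions together also imply that the segments cross. A Delaunay edge lies below every segment that crosses it. Nesting gives:

**(C)** If $pq\succ uv$, then the cap of $D(uvp)$ over $up$ lies in the cap of $D(pqv)$ over $pq$. Consequently $D(uvp)\cup D(uvq)\subset D(pqu)\cup D(pqv)$.

**Lemma 3.** Suppose $u,x,z$ are seen from $c$ in this order, within an angle less than $\pi$. Let $D$ be an open disk with $c\in\partial D$, $u\in D$, $x\notin D$ and $z\in\overline D$. Then $z\in D(cux)$.

*Proof.* Put the origin at $c$. Write $D=\{p:\ell_1(p)>|p|^2\}$ and $D(cux)=\{p:\ell_2(p)>|p|^2\}$ with $\ell_1,\ell_2$ linear. The function $\ell_2-\ell_1$ is negative at $u$ and nonnegative at $x$. Since $x$ is a positive combination of $u$ and $z$, it is positive at $z$. Thus $\ell_2(z)>\ell_1(z)\ge|z|^2$. ∎

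## 3. Networks of low order

The *load* of a triangle is the number of points in its **closed** circumdisk, not counting its vertices. Upper bounds on loads survive small perturbations.

### 3.1 Strips

A *strip* is a sequence $p_1,\dots,p_{m+3}$ with two properties:

- each *base triangle* $p_ip_{i+1}p_{i+2}$ has load 0;
- each *chord* $e_i=p_ip_{i+3}$ crosses its *rung* $p_{i+1}p_{i+2}$.

The *chord triangles* of $e_i$ are $p_ip_{i+1}p_{i+3}$ and $p_ip_{i+2}p_{i+3}$.

The *straight strip* has $p_i=(i,\varepsilon)$ for even $i$ and $p_i=(i,0)$ for odd $i$. By symmetry, the closed circumdisk of each chord triangle contains exactly five consecutive points, so its load is 2.

The *sign* of a strip is the orientation of $p_1p_2p_3$. The orientations of consecutive triples alternate. Hence $m$ is even exactly when the strip and its reversal have opposite signs.

### 3.2 Two gadgets

**The splitter $J$** consists of the points
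$$a=(0,3),\quad b=(-2,1),\quad c=(0,0),\quad q=(2,1),\quad x=(-8,10),$$
$$y=(-4,0),\quad s=(1,-1),\quad z_1=(-16,8),\quad z_2=(-4,-12),\quad z_3=(6,-1).$$
Its three *arms* are the strips
$$(c,a,b,x,y,z_1),\qquad (b,c,y,s,z_2),\qquad (a,c,q,s,z_3),$$
with signs $+,-,+$. It has one further chord, the *hub* $qy$, with rung $bc$ and chord triangles $qyb,qyc$. Flipping $ac$ and then $bc$ replaces the first base triangles $abc,bcy,acq$ of the three arms by $abq,qyb,qyc$.

The table gives each circumcircle as $X^2+Y^2+\alpha X+\beta Y+\gamma=0$, together with all non-vertices in its closed disk. Each entry is verified by substituting the ten points.

| triangle | $(\alpha,\beta,\gamma)$ | contains | triangle | $(\alpha,\beta,\gamma)$ | contains |
|---|---|---|---|---|---|
| $abc$ | $(1,-3,0)$ | none | $acq$ | $(-1,-3,0)$ | none |
| $bcy$ | $(4,3,0)$ | none | $cys$ | $(4,6,0)$ | none |
| $cqs$ | $(-7,-1,0)/3$ | none | $abx$ | $(47,-57,126)/5$ | none |
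| $bxy$ | $(43,-42,108)/4$ | none | $xyz_1$ | $(232,-70,752)/11$ | none |
| $ysz_2$ | $(26,60,24)/5$ | none | $qsz_3$ | $(-7,2,7)$ | none |
| $cxa$ | $(67,-12,0)/4$ | $b,y$ | $cxb$ | $(-19,-48,0)/2$ | $a,q$ |
| $ayx$ | $(257,-282,612)/26$ | $b$ | $ayb$ | $(13,-15,36)$ | $x$ |
| $bz_1x$ | $(41,-8,80)/2$ | $y$ | $bz_1y$ | $(14,-17,40)$ | $a,x$ |
| $bsy$ | $(25,27,-12)/7$ | $c$ | $bsc$ | $(7,9,0)$ | $y$ |
| $cz_2y$ | $(4,12,0)$ | $s$ | $cz_2s$ | $(17,21,0)/2$ | $b,y$ |
| $asq$ | $(1,-5,-12)/3$ | $b,c$ | $asc$ | $(-5,-3,0)$ | $q$ |
| $cz_3q$ | $(-21,22,0)/4$ | $s$ | $cz_3s$ | $(-7,-5,0)$ | $a,q$ |
| $qyb$ | $(0,11,-16)$ | $c,s$ | $qyc$ | $(4,-13,0)$ | $a,b$ |
| $abq$ | $(0,-2,-3)$ | $c$ | | | |

All listed points are in the open disks. So the table also shows that each chord crosses its rung. All loads are at most 2.

**The selector $K$** is built on a unit equilateral triangle $abc$. One arm is $(a,b,c,a',a'')$, where $a'=b+c-a$ and $a''=2c-a$. The others are its rotations $(b,c,a,b',b'')$ and $(c,a,b,c',c'')$. All three arms have the same sign. The base triangles are equilateral and have load 0. The circumdisks of the chord triangles are the unit disks centred at $a,b,c$, of load 3, and at $a',b',c'$, of load 1.

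Reflecting a gadget reverses its signs.

Call the last four points of an arm $p_{-1},p_0,p_1,z$, and put
$$C=D(p_0p_1z),\qquad E=D(p_{-1}p_0z),\qquad E'=D(p_{-1}p_1z).$$
Every arm of either gadget has the following properties, where *gadget disks* are the circumdisks listed above.

- **(P1)** $\overline E$ contains only these four points, and $p_1\in E$.
- **(P2)** The only gadget disks whose closures contain $z$ are $C,E,E'$.
- **(P3)** Some ray from $z$ makes an obtuse angle with the direction from $z$ to the centre of each gadget disk. The three rays of a gadget are disjoint.

For $J$, all centres satisfy $-11<X<5$ and $Y\ge-6$, so we take the rays going left from $z_1$, down from $z_2$ and right from $z_3$. For $K$, we take the ray from $a''$ in direction $c-a$, and its rotations.

### 3.3 Connecting the gadgets

**Lemma 4.** Let $\Gamma$ be a planar graph of maximum degree 3, with an orthogonal grid drawing that occupies $N$ grid points. Label each vertex $J$ or $K$, and give each edge the sign $+$ at one end and $-$ at the other. Suppose that no $J$-vertex has three equal signs, and that all signs at each $K$-vertex are equal.

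Then one can compute in polynomial time a set $S$ of $O(N)$ points in general position with these properties.

1. Each vertex is represented by a slightly perturbed similar copy of its gadget.
2. Each edge is represented by a strip with an even number of chords, called a *wire*. It begins with an arm of one gadget and ends with a reversed arm of the other.
3. All base triangles are Delaunay. The chord triangles and the triangles $abq$ have load at most 3, and at most 2 if there is no $K$-vertex.

*Proof.* **Step 1: continuing an arm by a thin straight strip.** Consider the tangent direction of $E$ at $z$ that points to $p_1$'s side of the line $p_0z$. Since $p_1\in E$, nesting shows that it points strictly out of $C$ and $E'$. Rotate it slightly away from $E$ to obtain a unit vector $u$ that points strictly out of all three disks. Let $\nu\perp u$ be the unit vector pointing away from the side containing $p_0,p_1$.

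For $j=0,1$, let $E_j$ be the disk tangent to $u$ at $z$ with $p_j$ on its boundary. Before the rotation, $E_0=E$ and $E_1$ is internally tangent to $E$. So, for a small rotation, (P1) gives:

- $p_1\in E_0$, and $\overline{E_0}$ contains no gadget point other than $p_{-1},p_0,p_1,z$;
- $\overline{E_1}$ contains no gadget point other than $p_1,z$.

Give the point $z+\delta\big((X-2)u+\varepsilon(Y-2)\nu\big)$ the coordinates $(X,Y)$. Continue the arm, for a small fixed distance, by
$$p_2=z=(2,2),\qquad p_3=(9/2,\,0),\qquad p_i=\begin{cases}(i,1)&i\ge4\text{ even},\\ (i,0)&i\ge5\text{ odd}.\end{cases}$$
We choose $\varepsilon$ small and then $\delta$ small. The new points lie within an angle $O(\varepsilon)$ of the ray from $z$ along $u$. By (P2), they avoid all closed gadget disks.

Write $ijk$ for the triangle $p_ip_jp_k$. Let $\delta\to0$ and then $\varepsilon\to0$. In the original scale, the disk of $013$ tends to $C$, that of $023$ tends to $E_0$, and those of $123,124,134$ tend to $E_1$. All later disks shrink to points. In the coordinates $(X,Y)$, the disks tend to half-planes or to regions bounded by parabolas:

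| triangle | limit region | non-vertices $p_i$, $i\ge2$, in its closure |
|---|---|---|
| $013$ | $X<9/2$ | $p_2,p_4$ |
| $023$, $123$ | $Y<(18-4X)/5$ | none |
| $124$ | $Y<3-X/2$ | $p_3,p_5$ |
| $134$ | $Y<9-2X$ | $p_2$ |
| $234$ | $Y<3-X/2-\frac35(X-2)(X-4)$ | none |
| $235$ | $Y>\frac4{15}(X-\frac92)(X-5)$ | $p_4,p_6$ |
| $245$ | $Y<3-X/2-\frac16(X-2)(X-4)$ | $p_3$ |
| $345$ | $Y>2(X-\frac92)(X-5)$ | none |
| $346$ | $Y>1+\frac43(X-4)(X-6)$ | $p_5$ |
| $356$ | $Y>\frac23(X-\frac92)(X-5)$ | $p_4$ |

No non-vertex lies on the boundary of a limit region. So the last column is correct for small $\varepsilon$ and $\delta$; points with large $X$ are excluded uniformly because the disks are convex. The triangle $023$ additionally contains $p_1$, and possibly $p_{-1}$, in its disk.

Triangles with all indices at least 4 are those of a straight strip. None of their closed disks contains $p_2$. Only that of $467$ contains $p_3$, which there takes the place of the point $(3,0)$. Thus the extended arm is a strip, and its new chord triangles have load at most 2.

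**Step 2: tiles.** Replace each occupied grid point by a unit square tile. There are finitely many types: straight tiles, bends, and gadget tiles with prescribed signs on prescribed sides.

In a gadget tile, place a small copy of the gadget, reflected if necessary. Join the end of each used arm to the midpoint of its prescribed side by a smooth curve. The curves are to be disjoint, to start straight along $u$, to end straight and perpendicular to the side, and to avoid the closures of the gadget disks and of all disks $E_0,E_1$, except at their starting points.

Such curves exist. Near $z$, the directions that enter none of these disks form a convex cone containing $u$ and the ray of (P3). A curve can turn inside this cone onto that ray and follow it away from the gadget. From there the curves can be routed to the sides in any rotation of their cyclic order, which realizes every permitted sign pattern. In the other tiles, join the two side midpoints by a smooth curve with straight perpendicular ends.

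Continue each strip along its curve, with spacing $\delta(1+O(\delta))$ and width $\varepsilon\delta$. Take $1/\delta$ to be an even integer. Vary the spacing and the lateral offset slowly, so that near the tile borders the strip agrees with the pattern $(j\delta,(-1)^j\varepsilon\delta/2)$ along the grid line. This requires a total adjustment of $O(\delta)$ over a curve of constant length.

For fixed $\varepsilon$ and $\delta\to0$, every bounded window of these points converges after rescaling, uniformly, to a window of the straight strip. The corresponding disks have radius $O(\delta)$ and so meet no other part of the construction. Hence all crossings and load bounds hold for some fixed $\delta$. Each wire has an even number of chords because its two ends have opposite signs.

**Step 3: perturbation.** In each copy of $K$, rotate $a',b',c'$ about the centre $o$ of $abc$ by the same tiny nonzero angle. This will be used in Lemma 5.

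There are finitely many tile types, each with finitely many points. So there is a constant $\rho>0$ such that moving each point by at most $\rho$ preserves all crossings and load bounds. Choose the final points one at a time from a rational $M\times M$ grid inside each $\rho$-neighbourhood. Earlier points span $O(N^3)$ lines and circles, each containing at most $2M$ grid points. So some $M=O(N^3)$ suffices for general position. ∎

A drawing with $N$ polynomial in the size of $\Gamma$ can be computed in polynomial time [11].

## 4. Hardness

Take a network from Lemma 4 in which every $K$-vertex has degree at least 2, and ignore unused arms. A *conflict* is one of the following sets:

- two consecutive chords of a wire;
- the hub of a splitter and the first chord of one of its arms;
- the two or three first chords of the arms of a selector.

The chords of a conflict cross pairwise, inside a common base triangle.

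To *switch on* a wire chord means to flip its rung. To switch on a hub means to perform the two flips described in Section 3.2. Two such operations use a common base triangle only if their chords share a conflict. So any set with at most one chord from each conflict can be switched on simultaneously in the Delaunay triangulation. The result has order 3, and order 2 if there is no selector.

**Lemma 5.** In polynomial time one can compute heights $f$ and, for each conflict, a reference point $r$, a value $h(r)$, and one *cell* for each of its chords, with the following properties. The cell of a chord is the chord itself or one of its chord triangles. A triangulation of $S$, of any order, has zero error at $r$ if and only if it contains one of the cells of the conflict.

*Proof.* Start with $f(p)=|p|^2$.

*Two chords $e\succ e'$.* The rung of $e'$ is a side of a chord triangle $\tau$ of $e$. In wires and selectors this holds whichever chord is lower. In a splitter, the table gives $cx\succ qy$, $qy\succ as$ and $qy\succ bs$, and we take $\tau=cxb,\ qyc,\ qyc$ respectively.

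The segment $e'$ crosses two sides of $\tau$. After lifting, it is below $\tau$ where it crosses $e$, and above $\tau$ where it crosses its rung. So it pierces $\tau$ transversally over an interior point $r$. The cells are $e'$ and $\tau$. They have no common vertex.

*Three chords.* Consider $K$ after the rotation in Step 3 and before the final perturbation. The centre $o$ is interior to a chord triangle of $aa'$. This triangle and its two rotations are the cells. Up to an affine function, $f(p)=|p-o|^2$. By symmetry, the three interpolants of this function agree at $o$. Their gradients are the three rotations of a nonzero vector, since the circumcentres differ from $o$. So the three lifted planes meet transversally, over a point $r$ interior to all three cells. This persists under the final perturbation if $\rho$ is small enough.

In both cases, call the cells $\tau_0,\dots,\tau_d$. Each has a *private* vertex that belongs to no other cell. For all $f$ within an inverse-polynomial distance of the paraboloid heights, the construction gives a point $r=r(f)$ in the relative interior of every cell. It is the solution of a nonsingular linear system. Let $h(r)$ be the common interpolated value.

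It remains to exclude accidental solutions. For each triangle $\sigma$ spanned by $S$, let $f_\sigma$ be its affine interpolant, and put
$$\Phi_\sigma(f)=f_\sigma(r(f))-f_{\tau_0}(r(f)).$$
This is a rational function of bounded degree in at most nine heights. Choose $f$ so that, over all conflicts and all $\sigma$, every $\Phi_\sigma$ that is not identically zero is nonzero at $f$. To do so, fix the heights one at a time from polynomially many candidates, keeping each nonzero numerator a nonzero polynomial.

Suppose now that $r\in\sigma$ and $f_\sigma(r)=h(r)$. Then $\Phi_\sigma\equiv0$. Let $\lambda_\sigma,\lambda_j\in\mathbb R^S$ be the barycentric coordinate vectors of $r$ in $\sigma$ and $\tau_j$. If $g\in\mathbb R^S$ satisfies $\lambda_0\cdot g=\dots=\lambda_d\cdot g$, then $r(f+tg)=r(f)$ for small $t$. Hence $\lambda_\sigma\cdot g=\lambda_0\cdot g$. By linear algebra,
$$\lambda_\sigma=\sum_j\alpha_j\lambda_j\qquad\text{with}\qquad\sum_j\alpha_j=1 .$$
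The coordinates at the private vertices show that all $\alpha_j\ge0$. Some $\alpha_j$ is positive, and then every vertex of $\tau_j$ is a vertex of $\sigma$. So a triangulation with zero error at $r$ contains a cell. The converse is immediate. ∎

In particular, zero error at $r$ forces exactly one chord of the conflict to be present. Switching on any one of them gives zero error at $r$.

**Proof of Theorem 1(a).** We reduce from Cubic Planar Monotone 1-in-3 SAT, which is NP-complete (Moore and Robson [9]). Here the variable–clause incidence graph is planar and cubic, there are no negations, and each clause must contain exactly one true variable.

Represent each variable by a splitter with signs $+,-,+$, and each clause by a selector with signs $-,-,-$. Subdivide the edge at the negative arm of each splitter by a selector of degree 2 with signs $+,+$. Apply Lemmas 4 and 5, using the reference points of all conflicts.

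Given any zero-error triangulation, call a variable true if its hub is present. Along a wire $e_1,\dots,e_m$ leaving a splitter, the sequence hub, $e_1,\dots,e_m$ alternates between present and absent. Since $m$ is even, $e_m$ is present exactly when the variable is true. A selector of degree 2 continues the alternation through another even number of chords. At each clause exactly one of the three chords is present. So the assignment is a solution.

Conversely, a solution determines in this way exactly one chord in each conflict. Switching these chords on gives an order-3 triangulation with zero error. ∎

**Proof of Theorem 1(b).** Minimum vertex cover is NP-hard on planar graphs $\Gamma$ of maximum degree 3 [4]. We may assume there are no isolated vertices. Orient $\Gamma$ so that all in-degrees and out-degrees are at most 2: join the odd-degree vertices to an extra vertex and follow Euler tours. Give tails the sign $+$ and heads the sign $-$. Label every vertex $J$, and apply Lemmas 4 and 5.

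Use the reference points of all conflicts except the conflict $\{e_1,e_2\}$ of each wire. Call these points *hard*. Let $\mu$ be the least nonzero value of $|f_\sigma(r)-h(r)|$ over hard points $r$ and triangles $\sigma\ni r$.

For each vertex, take one conflict containing its hub. Its cells are an edge and a triangle, which meet transversally over $r$. Add a reference point $r'$ near $r$, in both cells, at which their interpolants differ by exactly $\eta$. Let $h(r')$ be the value of the cell that does not belong to the hub. Here $\eta>0$ is a rational of polynomial size, small enough that all points $r'$ exist and $|V(\Gamma)|\,\eta^2<\mu^2$.

A triangulation that errs at a hard point has error at least $\mu^2$. In any other triangulation, the error is $\eta^2$ times the number of hubs present. Moreover, on each wire, $e_1$ is present exactly when the hub at its start is absent. Since $m$ is even, $e_2$ is present exactly when the hub at its end is absent. As $e_1$ and $e_2$ cross, the hubs present form a vertex cover.

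Conversely, every vertex cover determines chords in this way, at most one per conflict. Switching them on gives an order-2 triangulation with zero error at all hard points. Hence
$$\mathrm{OPT}_2=\mathrm{OPT}_\infty=\eta^2\cdot(\text{minimum size of a vertex cover of }\Gamma).\qquad∎$$

Call a Delaunay edge *free* if it is not in $F_2$. Let $G$ be the graph whose nodes are the Delaunay triangles, two being adjacent if they share a free edge. The bounded faces of $F_2$ correspond to the components of $G$. By Euler's formula, the number of holes of a face is the cycle rank of its component.

**Proof of Theorem 2.** Apply Lemma 4 to the $2\times m$ grid graph, with labels and signs as in the last proof. This gives $n=O(m)$ points. Each chord can be switched on at order 2. So all rungs of wires are free, as are the edges $ac,bc$ of each splitter. Thus $G$ contains a connected subgraph of cycle rank $m-1$, and $c_{\max}\ge m-1$. ∎

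## 5. How order-2 triangulations can branch

Now let $S$ be any set in general position. A triangle is *good* if its circumdisk contains at most two points. An edge is *useful* if it occurs in some order-2 triangulation. A *quad* is an empty convex quadrilateral whose four triangles are all good. We list its vertices in cyclic order.

The apex of a good triangle on $uv$ has rank at most 3. So there are at most three good apexes on each side of $uv$, and if there are three, they have ranks $1,2,3$.

We use the following test from [6]: an edge is useful if and only if the triangles it forms with the rank-1 points on its two sides are good. Say that $pq$ *covers* $z$ if $z\in D(pqz')$ for some $z'\in S$ on the other side of $pq$. The test and nesting give:

**(U)** A useful edge covers at most two points on each side.

If $pq\succ uv$, then $pq$ covers every point of $D(pqu)\cup D(pqv)$, including $u$ and $v$. With (C), this gives:

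**(U′)** If $pq$ is useful and $pq\succ uv$, then $D(uvp)\cup D(uvq)$ contains at most one point on each side of the line $pq$.

A *downward flip* replaces an edge $pq$ by the other diagonal $uv$, where $pq\succ uv$. By (C), it preserves order 2 (compare Abe and Okamoto [1]). Downward flips never remove a Delaunay edge, and they lead from any triangulation to the Delaunay triangulation.

Call a side $uv$ of a Delaunay triangle $t=uvw$ *direct in $t$* if some useful edge from $w$ crosses it.

**Lemma 6.** Let $uv$ be a free side of a Delaunay triangle $t=uvw$.

1. If $uv$ is direct in $t$, there is a quad $upvw$.
2. Otherwise, after possibly exchanging $u$ and $v$, there are quads $puqv$ and $uvqw$, with $u,w\in D(pqv)$. Moreover, $vw$ is direct in $t$. We say that $uv$ is *routed through* $vw$.

*Proof.* (1) Take an order-2 triangulation containing an edge $wz$ that crosses $uv$. Flip edges other than $wz$ downward as long as possible. The result is the Delaunay triangulation constrained by $wz$, so it contains $wu$ and $wv$. Now continue flipping without the constraint. The flip that creates $uv$ creates $t$, and its quadrilateral is the required quad.

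(2) Flip an order-2 triangulation without $uv$ down to the Delaunay triangulation. Let $puqv$ be the quad of the flip that creates $uv$, with $q$ on $w$'s side. Then $q\ne w$, since $uv$ is not direct. As $w$ has rank 1, it lies in a cap of $D(uvq)$, say the cap over $uq$.

By (C), this cap lies in $D(pqv)$, which also contains $u$. So $w$ is the only point in the cap, and it has rank 1 for $uq$. Since $uq$ is useful, the empty triangle $uqw$ is good. Finally $uq\succ vw$, so $uvqw$ is a quad by (C). The edge $uq$ shows that $vw$ is direct. ∎

**Lemma 7 (branching).** Let $t$ be a Delaunay triangle with three free sides. Then one of the following holds.

1. Some neighbour of $t$ has degree 1 in $G$.
2. We can write $t=abc$ so that there are quads $xacb$, $abcq$ and $ybqc$. Moreover, $xc$ is the only useful edge crossing $ab$, and $yq$ is the only useful edge crossing $bc$.

*Proof.* **Case 1: all three sides are direct.** There are quads $aba'c$, $bcb'a$ and $cac'b$. The segments $aa',bb',cc'$ cross pairwise, so at most one of them lies above both others. Label the vertices so that neither $bb'$ nor $cc'$ does. The good apexes on the inner side of $ab$ are exactly $c,a',b'$, and similarly for the other two sides.

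First, $t'=bca'$ is a Delaunay triangle. Otherwise the Delaunay apex beyond $bc$ lies in a cap of $D(bca')$, say over $ca'$. By (C), it has smaller rank than $a'$ on the inner side of $ab$. So it is $c$ or $b'$, but neither lies beyond $bc$.

We claim that $t'$ has degree 1 in $G$. If not, then by Lemma 6 and symmetry we may assume that $ba'$ is either direct in $t'$ or routed through $bc$.

*Suppose $ba'$ is direct,* with quad $bca'r$. From $c$ we see $a,c',b,r,a'$ in this order, within an angle less than $\pi$. The disks of the good triangles $cac'$, $caa'$ and $ca'r$ all contain $b$. So $D(caa')$ misses $r$ or $c'$.

- If it misses $r$, then $D(ca'r)$ contains $a,b$ and hence not $c'$. Lemma 3 gives $b,r,a'\in D(cac')$, which is impossible.
- If it misses $c'$, the mirror argument gives $b,c',a\in D(ca'r)$, which is impossible too.

*Suppose $ba'$ is routed through $bc$,* with quads $pa'qb$ and $a'bqc$. Since $bcq$ is good, $q\in\{a,b',c'\}$.

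- Let $q=a$. Then $abp$ is good, and from $a$ the point $p$ is seen strictly between $b$ and $a'$. So $p$ is a fourth good apex on the inner side of $ab$, which is impossible.
- Let $q=b'$. From $c$ we see $b',a,c',b,a'$ in this order, within an angle less than $\pi$. The disk $D(ca'b')$ contains $b$. It contains $a$ by (C), because $a$ lies in the cap of $D(bcb')$ over $bb'$. So it misses $c'$. Lemma 3, applied in both directions, gives $a'\in D(cac')$ and $b'\in D(cbc')$. Thus $cc'$ lies above both $aa'$ and $bb'$, contrary to the labelling.
- If $q=c'$, the same argument with $b$ and $c$ exchanged shows that $bb'$ lies above both others.

So alternative 1 holds in Case 1.

In the remaining cases, label $t$ so that $bc$ is not direct and is routed through $ca$. We have quads $ybqc$ and $abcq$, and
$$D(cqy)\cap S=\{a,b\}.\tag{1}$$
Both $a$ and $b$ lie on the side of $yq$ opposite to $c$. Since $bc$ is not direct, $ab$ is either routed through $ca$ or direct.

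**Case 2: $ab$ is routed through $ca$.** There are quads $xbq'a$ and $abcq'$, with $b,c\in D(aq'x)$. We derive a contradiction in each of three subcases.

- *$q=q'$.* From $q$ we see $a,x,b,y,c$ in this order. By (1) and Lemma 3, $b,y,c\in D(qax)$. But $qax$ is good.
- *From $b$ the order is $a,q',q,c$.* By symmetry, assume $q'\in D(acq)$. Then $q'$ lies in the cap over $aq$. Applying (C) to $bq\succ ac$ and then to $yq\succ bc$ gives $q'\in D(cqy)$, contrary to (1).
- *From $b$ the order is $a,q,q',c$.* Then $yq$ crosses $bq'$ inside $bcq$, and likewise $xq'$ crosses $bq$. Hence $yq$ and $xq'$ cross inside $bqq'$. Both are useful, being removed by the flips in the proof of Lemma 6. If $yq\succ xq'$, then $yq$ covers $a,b,x$ on one side. Otherwise $xq'$ covers $b,c,y$ on one side. Both contradict (U).

**Case 3: $ab$ is direct,** with quad $xacb$. From $c$ we see $q,a,x,b,y$ in this order, within an angle less than $\pi$. By (1) and Lemma 3,
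$$D(cax)\cap S=\{b,y\},\qquad D(cbx)\cap S=\{a,q\}.$$
So the first three points on the inner side of $bc$ are $a,q,x$, and those on the inner side of $ca$ are $b,y,x$, in these orders.

Let a useful edge cross $bc$, and let $l$ be its endpoint on the inner side. By (U′), $l$ has rank at most 3. Also $l\ne x$, since otherwise $a$ and $q$, which lie in the same cap of $D(bcx)$, would be on the same side of the edge. Thus $l\in\{a,q\}$. In the same way, a useful edge crossing $ca$ has its inner endpoint in $\{b,y\}$.

*Useful edges crossing $bc$.* The inner endpoint is not $a$, since $bc$ is not direct. So it is $q$. The edge then enters $t$ through $ca$, so its other endpoint is $y$.

*Useful edges crossing $ab$.* Such an edge is not $yq$, so it does not cross $bc$. It therefore ends at $c$ or crosses $ca$.

- Suppose it is $zc$ with $z\ne x$. From $c$, the point $z$ is seen strictly between $a$ and $b$. So it has rank at least 4 for both $ca$ and $cb$. Then $zc$ covers the five points $a,q,b,y,x$, contrary to (U).
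- Suppose it crosses $ca$. Then it is $yr$ for some $r\ne q$ beyond $ca$. The points $b,q$ are on the same side of $yr$, because from $y$ the point $q$ is seen between $b$ and $c$. The points $b,r$ are on the same side of $yq$, because $yr$ meets $ab$. Also $b\in D(acy)$. If $q\in D(acr)$, then (U′) fails for $yr\succ ac$. Otherwise $r\in D(acq)$, and (U′) fails for $yq\succ ac$.

So alternative 2 holds. ∎

## 6. The algorithm for order 2

The error is a sum of nonnegative triangle weights $\omega(\tau)$, as in [3]. To define them, displace each reference point infinitesimally in a generic direction into $\operatorname{conv}S$, and charge its error to the triangles containing the displaced point.

**Proposition 8.** For nonnegative triangle weights, finding a minimum-weight order-2 triangulation reduces in polynomial time to minimizing a sum of $O(n)$ functions, each depending on at most two Boolean variables and taking values in $[0,\infty]$. The optima are equal, and every assignment of finite cost yields a triangulation of that weight.

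*Proof.* Compute $G$ with the test for useful edges. Obtain its core $H$ by repeatedly deleting nodes of degree at most 1. Call the nodes of degree 3 in $H$ *branch triangles*. Each satisfies alternative 2 of Lemma 7, whose notation we use. Let $\Sigma$ be the set of the sides $ab$ and $bc$ of all branch triangles. The third side $ca$ is not in $\Sigma$, since both $bq$ and $yq$ are useful and cross it.

*Separating the flips of $\Sigma$.* Each $g\in\Sigma$ is crossed by exactly one useful edge $g^*$, and $g,g^*$ are the diagonals of a quad $Q_g$. Call the two triangles of $Q_g$ on $g$ the *halves* of $g$.

An order-2 triangulation without $g$ contains $g^*$. It also contains both triangles of $Q_g$ on $g^*$, since no other edge crosses $g$. The quads of different missing edges do not overlap, since a shared triangle would make two Delaunay edges cross. Hence order-2 triangulations correspond bijectively to pairs consisting of

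- an order-2 triangulation $T'$ containing $\Sigma$, and
- a subset of $\Sigma$ to be flipped, whose halves are pairwise distinct and all belong to $T'$.

At a branch triangle, the good apexes on the inner side of $bc$ are $a,q,x$. Since $xc$ crosses $ab$, the triangulation $T'$ contains exactly one of $abc$ and $bcq$. These are halves of $ab$ and of $bc$, respectively.

Neither is a half of any other member of $\Sigma$. For $abc$ this holds because $ca\notin\Sigma$. For $bcq$, the side $bq$ is not Delaunay. If $bcq$ were a half of $cq$, then $(cq)^*=bz$ for a point $z$ seen from $b$ strictly between $q$ and $c$. This $z$ would be a fourth good apex on the inner side of $bc$.

*Pieces.* Call the components of $G-\Sigma$ *pieces*. The triangulation $T'$ consists of independent triangulations of the pieces by good triangles.

The graph $H-\Sigma$ has maximum degree 2, and branch triangles have degree 1 in it. So a piece not incident to $\Sigma$ has cycle rank at most 1. It is a face with at most one hole, and we solve it optimally in polynomial time by [10]. It contributes a constant.

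Every other piece is a path of $H-\Sigma$ with trees attached. Geometrically it is a polygon without holes, possibly touching itself along its boundary. It meets $\Sigma$ only at the two *ends* of the path. An end is either a branch triangle or a single edge of $\Sigma$. A path with one node has two ends of the second kind.

*Variables and costs.* For $g\in\Sigma$, let $X_g$ mean that $g$ is flipped. For a branch triangle $t$, let $Y_t$ mean that $T'$ contains $abc$ rather than $bcq$. We use three kinds of cost.

1. If $X_g$ is true, charge the weights of the two triangles of $Q_g$ on $g^*$.
2. At a branch triangle, charge $\omega(abc)$ if $Y_t\wedge\neg X_{ab}$, and $\omega(bcq)$ if $\neg Y_t\wedge\neg X_{bc}$. Charge $\infty$ if $\neg Y_t\wedge X_{ab}$, and also if $Y_t\wedge X_{bc}$.
3. In a piece with ends, a branch end *prescribes* $abc$ or $bcq$ according to $Y_t$. An edge end $g$ prescribes its half on that side if $X_g$ is true, and nothing otherwise. Consider the triangulations of the piece by good triangles that contain the prescribed triangles. Charge the minimum total weight of their unprescribed triangles. Charge $\infty$ if there is no such triangulation, or if both ends prescribe the same triangle.

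The last event can occur only for two flipped edge ends with a common half, which is indeed forbidden. The third cost depends on at most two variables, and is computed by the dynamic program for polygons [5, 7]. The infinite costs express exactly the conditions of the bijection. The finite costs count every triangle of the final triangulation exactly once. ∎

**Proof of Theorem 1(c).** A nonnegative function of two Boolean variables is the total weight of the violated clauses among four weighted 2-clauses, one for each assignment. So Proposition 8 gives a weighted 2-CNF formula with $m=O(n)$ clauses, whose minimum violated weight is $\mathrm{OPT}_2$. In particular, $\mathrm{OPT}_2=0$ exactly when the clauses of positive weight are simultaneously satisfiable. This is an instance of 2-SAT.

Agarwal, Charikar, Makarychev and Makarychev [2] give a randomized polynomial-time $O(\sqrt{\log n})$-approximation for minimizing the number of violated clauses of a 2-CNF formula. Weights are removed in the standard way. Using 2-SAT, find the least $B\ge0$ such that the clauses of weight greater than $B$ are satisfiable. Then $B\le\mathrm{OPT}_2\le mB$, and we are done if $B=0$. Otherwise cap the weights at $m^3B$, round them up to multiples of $B/m$, and replace each clause by the corresponding number of copies. The optimum grows by at most $B$. For large $m$, an $O(\sqrt{\log n})$-approximate solution violates no capped clause, so its true cost is at most its rounded cost. Bounded $m$ is handled by enumeration. ∎

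**Remark.** Replacing sums by maxima in Proposition 8 shows that $\max_r|f_T(r)-h(r)|$ can be minimized exactly at order 2 in polynomial time, by solving 2-SAT for each threshold. By Theorem 1(a), this objective is NP-hard to approximate within any factor at every order $k\ge3$. For the squared error, we leave open whether order 2 admits a constant-factor approximation.
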